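\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Integral tests for transience of symmetric non-local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for transience of Dirichlet forms on $L^2(\R^d)$ whose jump measure is a rotationally invariant L\'evy measure multiplied by unbounded or degenerate coefficients. For stable-like and heavier tails, the coefficient of the big jumps needs no regularity or symmetry. For coefficients of regular growth, the L\'evy measure is arbitrary when $d\ge2$. On the line, a weighted Chung--Fuchs criterion covers every symmetric L\'evy measure and every growing power coefficient.
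\end{abstract}

\section{Introduction}

This paper gives exact integral tests for transience of the Dirichlet form
$$\iint (u(x+z)-u(x))^2\,c(x,x+z)\,\nu(\mathrm dz)\dd x .$$
Here $\nu$ is a rotationally invariant L\'evy measure on $\R^d$, and $c(x,y)$ equals $a_1(x)+a_1(y)$ for $|x-y|<1$ and $a_2(x)+a_2(y)$ for $|x-y|\ge1$.

For symmetric diffusions, such tests are due to Ichihara \cite{I78}. For constant coefficients the problem is solved by the Chung--Fuchs criterion (see \cite[Section 37]{Sa99}). Shepp \cite{Sh62,Sh64} showed that on the line the tails of the jump law decide recurrence in the unimodal case, but not in general. For variable coefficients, sufficient conditions for recurrence were found by \^Okura--Uemura \cite{OU15}.

The closest earlier work is that of Shiozawa \cite[Theorems 3.3 and 3.8]{S21}. He proved that the small jump part is transient if $a_1(x)\ge c(1+|x|)^p$ with $p>2-d$. He also proved that the big jump part is transient if $\nu$ has the tail density $|z|^{-d-\alpha}$, $0<\alpha<2$, and $a_2(x)\ge c(1+|x|)^q$ with $q>\alpha-d$. These conditions are sharp among powers. More recently, Chen--Dai--Wang \cite{CDW26} obtained a transience criterion for general polynomial tails, with coefficients bounded above and below. Bj\"orn--Bj\"orn \cite{BB23} and Agarwal \cite{A26} proved sharp capacity estimates for a different class of non-local energies, built from a doubling measure.

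We replace the power conditions of \cite{S21} by exact tests, and we allow general tails. For stable-like tails and \emph{every} positive Borel function $a_2$ for which the form is defined, the big jump part is transient if and only if
\begin{equation}\label{eq:intro}
\int_1^\infty\left(r^{d+1}\int_{\R^d}\frac{a_2(x)}{(r+|x|)^{d+\alpha}}\dd x\right)^{-1}\dd r<\infty .
\end{equation}
This is a special case of Theorem \ref{thm:big}, which includes slowly varying tails. For the small jump part, Ichihara's transience test holds with no regularity of $a_1$ (Theorem \ref{thm:small}). Theorem \ref{thm:full} is an exact test for the whole form. It allows \emph{every} rotationally invariant $\nu$ if $d\ge2$ and the coefficients grow regularly. On the line, Theorem \ref{thm:line} treats every symmetric $\nu$ and every growing power coefficient.

Some hypothesis on the tail or on the coefficient is unavoidable: for each tail index $\beta\ge2$, the order of growth of $\int_{|x|<r}a_2\dd x$ does not determine the type (Example \ref{ex:light}). For $a_2(x)=(1+|x|)^q$ we determine the type of the big jump part for all $\nu$, except when $q=-d$, or $d=1$ and $-1<q<0$. In these two cases we need a hypothesis on $\nu$.

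Whereas \cite{S21} uses Lyapunov functions, we estimate the energy directly. The lower bounds chain medians over a sequence of scales. Related chains appear in \cite{A26}, and dually as flows in \cite{L83,B23}. Our main estimate for the big jumps holds pointwise, before the coefficient is integrated, and this is why $a_2$ may be arbitrary. The upper bounds superpose cut-off functions, following the method of \^Okura (see \cite{OU15} and \cite[Appendix A]{S21}).

Section \ref{sect:pre} recalls some general facts. Section \ref{sect:tran} contains the tests and their applications. The transience proof on the line is deferred to Section \ref{sect:line}, and the Appendix contains the recurrence estimates.

\section{Preliminaries}\label{sect:pre}

The constants in $\lesssim$ and $\asymp$ may depend on $d,\nu,a_1,a_2$, but not on test functions, points or scales. We write $B(r)=B(0,r)$, and $\sigma_r$ for the uniform probability on $\partial B(r)$. The space of Lipschitz functions with compact support is $\Lip$, and $\Q(u)=\Q(u,u)$.

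\begin{thm}[{\cite[Theorems 1.5.1 and 1.6.2--1.6.4]{FOT11}}]\label{thm:FOT}
Let $(\Q,\mathcal D)$ be a Dirichlet form on $L^2(\R^d)$.
\begin{enumerate}
\item[\rm(1)] It is recurrent if and only if there are $u_k\in\mathcal D$ with $\Q(u_k)\to0$ and $u_k\to1$ a.e.
\item[\rm(2)] It is transient if and only if there is a bounded integrable $g>0$ with $\int|u|g\dd x\le\Q(u)^{1/2}$ on $\mathcal D$. Otherwise there are $u_k\in\mathcal D$ with $\Q(u_k)\to0$ that converge a.e.\ to a finite non-zero function.
\item[\rm(3)] Let $(\Q',\mathcal D')$ be a Dirichlet form with $\mathcal D'\subset\mathcal D$ and $\Q\lesssim\Q'$ on $\mathcal D'$. Then transience passes from $\Q$ to $\Q'$, and recurrence passes from $\Q'$ to $\Q$.
\end{enumerate}
\end{thm}

If $V$ is a median of a function $v$ under a probability measure $\mu$, then
\begin{equation}\label{eq:med}
\mu\bigl(|v-c|\ge|V-c|\bigr)\ge1/2\quad\text{for all }c\in\R .
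\end{equation}
If $V'$ is a median of $v$ under $\mu'$, two applications of \eqref{eq:med} give
\begin{equation}\label{eq:med2}
|V-V'|^j\le4\iint|v(x)-v(y)|^j\,\mu(\mathrm dx)\mu'(\mathrm dy),\qquad j=1,2.
\end{equation}

\section{Transience}\label{sect:tran}

\subsection{Setting}

Let $\nu\ne0$ be a L\'evy measure on $\R^d$ that is invariant under orthogonal maps. Let $\nu_1$ and $\nu_2$ be its restrictions to $\{|z|<1\}$ and $\{|z|\ge1\}$. Let $a_1,a_2$ be positive Borel functions. So that the form is finite on test functions, we always assume that $a_1$, $a_2$ and $a_2*\nu_2$ are locally integrable. Put
$$\Gamma_i(u)(x)=\int(u(x+z)-u(x))^2\,\nu_i(\mathrm dz),$$
$$\E^{(i)}(u)=\iint(u(x+z)-u(x))^2(a_i(x)+a_i(x+z))\,\nu_i(\mathrm dz)\dd x=2\int a_i\Gamma_i(u)\dd x,$$
and $\E=\E^{(1)}+\E^{(2)}$. We use the same symbols for the regular Dirichlet forms on $L^2(\R^d)$ obtained by closing $C_0^\infty(\R^d)$. By mollification and dominated convergence, their domains contain $\Lip$.

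In \cite{S21}, $\nu$ may be replaced by a symmetric kernel $J_0$ with $J_0(x,x+\cdot)\ge\nu$. By Theorem \ref{thm:FOT}(3), all our transience assertions extend to $J_0(x,x+\cdot)\gtrsim\nu$, and all our recurrence assertions extend to $J_0(x,x+\cdot)\lesssim\nu$.

The next two lemmas also apply to $\E^{(i)}$, on replacing $\nu$ by $\nu_i\neq0$. We call $\nu$ \emph{lattice} if $d=1$ and $\nu$ is carried by $b\mathbb Z$ for some $b>0$.

\begin{lem}\label{lem:null}
If $\E$ is not transient, there are $u_k\in\Lip$ with $0\le u_k\le1$, $\E(u_k)\to0$ and $u_k\to u_\infty\ne0$ a.e. Every point of $\operatorname{supp}\nu$ is a period of $u_\infty$. In particular, $u_\infty$ is constant unless $\nu$ is lattice.
\end{lem}

\begin{proof}
The sequence in Theorem \ref{thm:FOT}(2) can be taken in $C_0^\infty(\R^d)$. Replace it by $|u_k|\wedge1$. By Fatou's lemma, $\nu$-a.e.\ $z$ is a period of the limit. The periods form a closed subgroup of $\R^d$, which proves the rest.
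\end{proof}

\begin{lem}\label{lem:chain}
Suppose that $\nu$ is not lattice. Let $\kappa$ be a probability measure with compact support, and let $\mu_n$ be absolutely continuous probability measures carried by $B(r_n)^c$, where $r_n\to\infty$. For $u\in\Lip$, let $V_n$ be a median of $\kappa*u$ under $\mu_n$. If some $K_n>0$ satisfy $\sum_n1/K_n<\infty$ and
$$\sum_{n\ge n_0}K_n(V_n-V_{n+1})^2\lesssim\E(u),\qquad u\in\Lip,$$
then $\E$ is transient.
\end{lem}

\begin{proof}
Since $V_n=0$ for large $n$, the Cauchy--Schwarz inequality gives $V_{n_0}^2\lesssim\E(u)$. Along a sequence as in Lemma \ref{lem:null}, however, $V_{n_0}$ would tend to the constant $u_\infty>0$.
\end{proof}

\subsection{Small jump part}

Write $\E^{(0)}(u)=\int a_1|\nabla u|^2\dd x$.

\begin{thm}\label{thm:small}
Let $\nu_1\ne0$.
\begin{enumerate}
\item[\rm(1)] The form $\E^{(1)}$ is transient if, for all $\theta$ in a set of positive $\sigma_1$-measure,
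\begin{equation}\label{eq:ichi}
\int_1^\infty\frac{\mathrm dr}{r^{d-1}a_1(r\theta)}<\infty .
\end{equation}
\item[\rm(2)] Suppose that $a_1(x)\asymp a_1(y)$ for $|x-y|\le1$. Then $\E^{(1)}$ is transient or recurrent according as the diffusion form $\E^{(0)}$ is. If moreover $a_1$ is radial and \eqref{eq:ichi} fails, then $\E^{(1)}$ is recurrent.
\end{enumerate}
\end{thm}

The proof uses the fact that a non-local gradient is the gradient of a convolution. This is familiar in non-local elasticity; see \cite[Section 4]{BCM22}.

\begin{lem}\label{lem:grad}
If $\nu(B(R))>0$, there is a probability density $\kappa$ on $B(R)$ such that
$$|\nabla(\kappa*u)(x)|^2\lesssim\int_{B(R)}(u(x+z)-u(x))^2\,\nu(\mathrm dz),\qquad u\in\Lip,\ x\in\R^d .$$
\end{lem}

\begin{proof}
By the divergence theorem,
$$\frac{s^2}{|B(s)|}\int_{B(s)}\nabla u(x+y)\dd y=d\int(u(x+z)-u(x))\,z\,\sigma_s(\mathrm dz).$$
Put $c=\int_{B(R)}|z|^2\nu(\mathrm dz)$ and $\kappa=c^{-1}\int_{B(R)}|z|^2|B(|z|)|^{-1}\mathbf 1_{B(|z|)}\,\nu(\mathrm dz)$. Since $\nu$ is a mixture of the measures $\sigma_s$,
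$$\nabla(\kappa*u)(x)=\frac dc\int_{B(R)}(u(x+z)-u(x))\,z\,\nu(\mathrm dz).$$
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take $R=1$ in Lemma \ref{lem:grad}. Then $v=\kappa*u$ satisfies $\E^{(0)}(v)\lesssim\E^{(1)}(u)$.

(1) Choose a set $\Theta$ of positive measure on which the integral in \eqref{eq:ichi} is bounded. For $\theta\in\Theta$ and $s\ge1$,
$$v(s\theta)^2\le\Bigl(\int_1^\infty|\nabla v(r\theta)|\dd r\Bigr)^2\lesssim\int_1^\infty a_1(r\theta)|\nabla v(r\theta)|^2r^{d-1}\dd r .$$
Hence $\int_Ev^2\dd x\lesssim\E^{(1)}(u)$, where $E=\{s\theta:1<s<2,\ \theta\in\Theta\}$. If $\E^{(1)}$ were not transient, Lemma \ref{lem:null} would give $\kappa*u_\infty=0$ on $E$. For $d\ge2$ this function is a positive constant. For $d=1$ it is non-zero and has a period at most $1$, while $E$ contains a unit interval. Both cases are impossible.

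(2) Integrating $\nabla u$ along segments gives
\begin{equation}\label{eq:10}
\E^{(1)}(u)\lesssim\E^{(0)}(u),
\end{equation}
so recurrence passes from $\E^{(0)}$ to $\E^{(1)}$. If $\E^{(0)}$ is transient, then $\int|\kappa*u|g\dd x\lesssim\E^{(1)}(u)^{1/2}$ for some $g>0$, which rules out the sequence in Lemma \ref{lem:null}. Finally, let $a_1$ be radial and let \eqref{eq:ichi} fail. Then the functions
$$\Bigl(1-\frac1k\int_1^{|x|\vee1}\frac{\mathrm dr}{r^{d-1}a_1(re_1)}\Bigr)_+$$
belong to $\Lip$, tend to $1$, and have $\E^{(0)}$-energy $O(1/k)$.
\end{proof}

\subsection{Big jump part}

Let $\nu_2\ne0$. For $r\ge1$ define
$$T(r)=\nu(|z|\ge r),\qquad G(r)=\frac1{r^2}\int_{1\le|z|<r}|z|^2\,\nu(\mathrm dz),\qquad h=G+T,$$
$$M(r)=\int_{B(r)}a_2\dd x,\qquad S(r)=\int_{|z|\ge r}a_2\dd\nu,\qquad N_2(r)=h(r)M(r)+r^dS(r).$$
The function $h(r)=\int(1\wedge|z|^2/r^2)\,\nu_2(\mathrm dz)$ is locally Lipschitz and decreases to $0$. Moreover, $r^2h(r)$ is nondecreasing and $h'(r)=-2G(r)/r$ a.e.

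\begin{assum}\label{as:D}
The measure $\nu_2$ has a positive density $f(|z|)$ on $\{|z|\ge1\}$, and $f(r)\asymp f(s)$ for $1\le r\le s\le2r$.
\end{assum}

\begin{thm}\label{thm:big}
Suppose that Assumption \ref{as:D} holds and that $G\lesssim T$. Then, for every $a_2$, the form $\E^{(2)}$ is transient if
\begin{equation}\label{eq:big}
\int_1^\infty\frac{G(r)}{h(r)}\,\frac{\mathrm dr}{rN_2(r)}<\infty,
\end{equation}
and recurrent otherwise. If $a_1\lesssim a_2$, the same is true of $\E$.
\end{thm}

For $f(r)\asymp r^{-d-\alpha}$ with $0<\alpha<2$, we have $G\asymp T\asymp r^{-\alpha}$ for $r\ge2$, and \eqref{eq:big} is equivalent to \eqref{eq:intro}.

Under Assumption \ref{as:D} we have $r^df(r)\lesssim T(r)\le h(r)$, and $N_2(r)=\int a_2w_r\dd x<\infty$, where
$$w_r(x)=h(r)\mathbf 1_{\{|x|<r\}}+r^df(|x|)\mathbf 1_{\{|x|\ge r\}}\lesssim h(r).$$
Considering $|x|<s$ and $|x|\ge s$ separately, we get
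\begin{equation}\label{eq:w}
w_r\lesssim w_s\ \text{ and }\ N_2(r)\lesssim N_2(s)\qquad\text{if }r\le s\text{ and }h(r)\lesssim h(s).
\end{equation}

\begin{prop}\label{prop:star}
Suppose that Assumption \ref{as:D} holds. Let $1\le r_n\uparrow\infty$ with $h(r_n)\lesssim h(r_{n+1})$. Let $\mu_n$ be probability measures on $Z_n=\{r_n\le|y|<r_{n+1}\}$ with $h(r_n)\mu_n\lesssim\nu$, and let $\kappa$ be a probability measure on $B(1)$. Then there is $n_0$ such that, for all $u\in\Lip$, the medians $V_n$ of $v=\kappa*u$ under $\mu_n$ satisfy
\begin{equation}\label{eq:star}
\sum_{n\ge n_0}w_{r_n}(x)(V_n-V_{n+1})^2\lesssim\Gamma_2(u)(x),\qquad x\in\R^d .
\end{equation}
Consequently, $\sum_{n\ge n_0}N_2(r_n)(V_n-V_{n+1})^2\lesssim\E^{(2)}(u)$.
\end{prop}

\begin{proof}
On $Z_n$, the density of $\mu_n$ satisfies $\mu_n(y)\lesssim f(|y|)/h(r_n)\lesssim|y|^{-d}$. Using the first bound if $|y|\ge|x|$, and the second if $|y|<|x|$, we obtain
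\begin{equation}\label{eq:wm}
w_{r_n}(x)\mu_n(y)\lesssim f(|x|\vee|y|),\qquad y\in Z_n .
\end{equation}
For $\varepsilon\le1/2$ let $O_x=\{y:|y-x|<\varepsilon|y|\}$. On this set, $|y|\asymp|x|$ and $|y-x|<2\varepsilon|x|$. Hence $\mu_n(O_x)\lesssim\varepsilon^d$. Fix $\varepsilon$ so that $\mu_n(O_x)\le1/4$ for all $x$ and $n$, and take $n_0$ with $r_{n_0}\ge2/\varepsilon$.

Let $n\ge n_0$. For $y\in Z_n\setminus O_x$ we have $2\le|x-y|\asymp|x|\vee|y|$. By \eqref{eq:med} and \eqref{eq:wm},
\begin{align*}
w_{r_n}(x)(V_n-u(x))^2&\le4w_{r_n}(x)\int_{O_x^c}(v(y)-u(x))^2\,\mu_n(\mathrm dy)\\
&\lesssim\int_{Z_n\setminus B(x,2)}(v(y)-u(x))^2f(|x-y|)\dd y .
\end{align*}
For $|x-y|\ge2$, moving $y$ by at most $1$ changes $f(|x-y|)$ by a bounded factor. Summing over $n$ and using Jensen's inequality therefore gives
$$\sum_{n\ge n_0}w_{r_n}(x)(V_n-u(x))^2\lesssim\Gamma_2(u)(x).$$
Since $w_{r_n}\lesssim w_{r_{n+1}}$, this implies \eqref{eq:star}. The last assertion follows by integration against $a_2$.
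\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Choose $\Lambda\ge4$ with $h\le\Lambda T/2$. Let $r_0=8$ and $h(r_{n+1})=h(r_n)/\Lambda$. Then $r_{n+1}\ge2r_n$, and
$$\nu(Z_n)\ge T(r_n)-h(r_{n+1})\ge h(r_n)/\Lambda .$$
The measure $G(r)\dd r/(rh(r))$ gives mass $\frac12\log\Lambda$ to each $[r_n,r_{n+1}]$. By \eqref{eq:w}, condition \eqref{eq:big} is thus equivalent to $\sum_n1/N_2(r_n)<\infty$.

If the series converges, apply Proposition \ref{prop:star} and Lemma \ref{lem:chain} with $\kappa=\delta_0$ and $\mu_n=\nu|_{Z_n}/\nu(Z_n)$. They show that $\E^{(2)}$, and hence $\E$, is transient.

If it diverges, Lemma \ref{lem:rec} and Proposition \ref{prop:upper} show that $\E^{(2)}$ is recurrent. When $a_1\lesssim a_2$ they also apply to $\E$, because $r^{-2}\int_{B(r)}a_1\dd x\lesssim h(r)M(r)$.
\end{proof}

\subsection{The whole form and general L\'evy measures}

Put $A(r)=\{r\le|x|<2r\}$, $c_*=\int|z|^2\nu_1(\mathrm dz)$ and
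$$N_1(r)=c_*r^{-2}\int_{A(r)}a_1\dd x .$$
We shall assume that
\begin{equation}\label{eq:A2}
\int_{A(r)}a_1\dd x\int_{A(r)}a_1^{-1}\dd x\lesssim r^{2d},\qquad r\ge1 .
\end{equation}
This holds for every Muckenhoupt $A_2$ weight, and whenever $a_1$ varies by a bounded factor on each $A(r)$. The next assumption moves the regularity from $\nu$ to $a_2$. We write $a_2(r)=a_2(re_1)$.

\begin{assum}\label{as:R}
We have $a_2(x)\asymp a_2(y)$ for $|x|\le|y|\le2|x|+1$, and $M(r)\lesssim r^da_2(r)$ for $r\ge1$. If $d\ge2$, the measure $\nu_2\ne0$ is arbitrary. If $d=1$, it has a positive density $f(|z|)$ on $\{|z|\ge1\}$ with $f(s)\lesssim f(r)$ for $1\le r\le s\le2r$.
\end{assum}

\begin{thm}\label{thm:full}
Assume \eqref{eq:A2} and one of the following:
\begin{enumerate}
\item[\rm(a)] Assumption \ref{as:D} holds and $h(r)\lesssim r^df(r)$, while $a_2$ is arbitrary;
\item[\rm(b)] Assumption \ref{as:R} holds.
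\end{enumerate}
Then $\E$ is transient if
\begin{equation}\label{eq:full}
\int_1^\infty\frac{\mathrm dr}{r\,(N_1(r)+N_2(r))}<\infty,
\end{equation}
and recurrent otherwise.
\end{thm}

Taking $\nu_1=0$ gives a test for $\E^{(2)}$. For case (b) we need a Poincar\'e inequality for jumps of one size $R$, which may be much larger than the domain. Let $\tau_R=\sigma_R$ if $d\ge2$, and let $\tau_R$ be the uniform probability on $\{R/2\le|z|\le R\}$ if $d=1$.

\begin{lem}\label{lem:poin}
Let $U\subset U^*$ be concentric balls of radii $5r/4$ and $3r/2$. For all $r,R>0$ and $v\in\Lip$,
$$\Bigl(1\wedge\frac Rr\Bigr)^2r^{-d}\iint_{U\times U}(v(x)-v(y))^2\dd x\dd y\lesssim\int_{U^*}\!\int(v(x+z)-v(x))^2\,\tau_R(\mathrm dz)\dd x .$$
\end{lem}

\begin{proof}
Denote the right side by $I$. Let $s\le(R\wedge r)/4$, and let $w$ have law $\sigma_s$. If $d\ge2$, choose $z$ uniformly on $\{|z|=|z-w|=R\}$. By orthogonal invariance, both $z$ and $z-w$ have law $\tau_R$. If $d=1$, choose $z$ uniformly on $[R/2,R]\cap[R/2+w,R+w]$. Then both laws are at most $4\tau_R$. Passing from $x$ to $x+w$ through $x+z$, and using $U+w\subset U^*$, we get
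\begin{equation}\label{eq:two}
\int\!\!\int_U(v(x+w)-v(x))^2\dd x\,\sigma_s(\mathrm dw)\lesssim I .
\end{equation}
Let $k=\lceil10r/(R\wedge r)\rceil$. Since $U$ is convex, for every $w$ we have
$$\int_{U\cap(U-w)}(v(x+w)-v(x))^2\dd x\le k^2\int_U(v(x+w/k)-v(x))^2\dd x .$$
Integrate over $|w|\le5r/2$ in polar coordinates and apply \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
For $r,s\ge1$ with $2/3\le s/r\le3/2$, the Cauchy--Schwarz inequality on $A(r)\cap A(s)$ gives $r^{2d}\lesssim\int_{A(s)}a_1\int_{A(r)}a_1^{-1}$. By \eqref{eq:A2} and iteration, $N_1(r)\asymp N_1(s)$ whenever $r\asymp s$. Under either Assumption \ref{as:D} or Assumption \ref{as:R}, we have $r^d\int_{A(r/2)}a_2\dd\nu\lesssim h(r)M(r)$, and hence
\begin{equation}\label{eq:S}
r^dS(r/2)\lesssim N_2(r)<\infty,\qquad r\ge2 .
\end{equation}
Thus $N=N_1+N_2$ satisfies $N(r)\lesssim N(s)$ for $2\le r\le s\le2r$. So \eqref{eq:full} is equivalent to $\sum_n1/N(r_n)<\infty$, where $r_n=2^{n+3}$.

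\emph{Recurrence.} In case (a), $-rh'(r)=2G(r)\gtrsim r^df(r)\gtrsim h(r)$ for a.e.\ $r\ge2$. In case (b), $M(2r)-M(r)\gtrsim M(r)$. So \eqref{eq:geo} holds in both cases. If the series diverges, Proposition \ref{prop:upper} and Lemma \ref{lem:rec} give recurrence.

\emph{Transience.} Take $\kappa$ from Lemma \ref{lem:grad} with $R=1$, or $\kappa=\delta_0$ if $\nu_1=0$. Let $\mu_n$ be uniform on $B(\frac32r_ne_1,\frac14r_n)$, and let $V_n$ be a median of $v=\kappa*u$ under $\mu_n$. Both $\mu_n$ and $\mu_{n+1}$ are carried by
$$U_n=B(\tfrac52r_ne_1,\tfrac54r_n)\subset U_n^*=B(\tfrac52r_ne_1,\tfrac32r_n)\subset\{r_n<|x|<4r_n\},$$
and each point lies in at most two of the $U_n^*$. By Lemma \ref{lem:chain}, it suffices to prove, for some $n_0$,
\begin{equation}\label{eq:goal}
\sum_{n\ge n_0}N_i(r_n)(V_n-V_{n+1})^2\lesssim\E^{(i)}(u),\qquad i=1,2 .
\end{equation}

Let $i=1$ and $\nu_1\ne0$. By \eqref{eq:med2} and the $L^1$ Poincar\'e inequality, $|V_n-V_{n+1}|\lesssim r_n^{1-d}\int_{U_n}|\nabla v|\dd x$. The Cauchy--Schwarz inequality and \eqref{eq:A2} then give
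$$N_1(r_n)(V_n-V_{n+1})^2\lesssim\int_{U_n}a_1|\nabla v|^2\dd x .$$
Now sum over $n$ and use Lemma \ref{lem:grad}.

Let $i=2$. In case (a) we have $h(r_n)\mu_n\lesssim\nu$, so Proposition \ref{prop:star} applies. In case (b), for $x\in U_n^*$ and $z\in\operatorname{supp}\tau_R$,
$$a_2(x)+a_2(x+z)\gtrsim a_2(r_n)+a_2(r_n\vee R),$$
because $|x|\asymp r_n$, and $|x+z|\asymp R$ if $R\ge16r_n$. By \eqref{eq:med2} and Lemma \ref{lem:poin},
\begin{multline*}
r_n^d\Bigl(1\wedge\frac R{r_n}\Bigr)^2\bigl(a_2(r_n)+a_2(r_n\vee R)\bigr)(V_n-V_{n+1})^2\\
\lesssim\int_{U_n^*}\!\int(v(x+z)-v(x))^2(a_2(x)+a_2(x+z))\,\tau_R(\mathrm dz)\dd x .
\end{multline*}
Let $\lambda$ be the image of $\nu_2$ under $z\mapsto|z|$, restricted to $[2,\infty)$ if $d=1$. Then
$$\int\tau_R\,\lambda(\mathrm dR)\lesssim\nu_2,\qquad\int(1\wedge R/r_n)^2\,\lambda(\mathrm dR)\asymp h(r_n).$$
These are equalities for $d\ge2$. For $d=1$ they follow from the hypothesis on $f$ and from $T(2)>0$. Integrate against $\lambda$ and sum over $n$. Since $r^d(a_2(r)h(r)+S(r))\gtrsim N_2(r)$, the left side of \eqref{eq:goal} is $\lesssim\E^{(2)}(v)$. Finally, $\E^{(2)}(v)\lesssim\E^{(2)}(u)$ by Jensen's inequality, as $a_2(x)\asymp a_2(y)$ for $|x-y|\le1$.
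\end{proof}

For $d=1$, the hypothesis on $\nu_2$ in Assumption \ref{as:R} cannot be omitted, even when $a_2=1$. Indeed, recurrent symmetric walks may have arbitrarily heavy tails \cite{Sh64}. For growing power coefficients, the next theorem gives the test for general $\nu$. Put
$$\psi(\xi)=\int(1-\cos\xi z)\,\nu(\mathrm dz),\qquad\omega(s)=\int_0^\infty\bigl(s\wedge\psi(\eta)\bigr)\frac{\mathrm d\eta}{\eta^{1+q}} .$$

\begin{thm}\label{thm:line}
Let $d=1$ and $a_1=a_2=a\asymp(1+|x|)^q$ with $0<q<2$. Let $\nu\neq0$ be any symmetric L\'evy measure with $\int_{|z|\ge1}|z|^q\nu(\mathrm dz)<\infty$. Then $\E$ is transient if
\begin{equation}\label{eq:CF}
\int_{-1}^1\frac{\mathrm d\xi}{\omega(\psi(\xi))}<\infty,
\end{equation}
and recurrent otherwise.
\end{thm}

The moment condition is just our standing assumption on $a_2*\nu_2$, and it makes $\omega$ finite. The zeros of $\psi$ form a discrete group of periods of $\psi$, so \eqref{eq:CF} is a condition near $\xi=0$. There $\psi(\xi)\gtrsim\xi^2$, and hence $\omega(\psi(\xi))\gtrsim|\xi|^{2-q}$. Thus $\E$ is transient for $1<q<2$, and by comparison for all $q>1$. The case $q=0$ is the Chung--Fuchs criterion. We prove Theorem \ref{thm:line} in Section \ref{sect:line} and Subsection \ref{sub:recline}.

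\subsection{Applications}

We first extend \cite[Corollary 3.13]{S21} to all tail indices and to logarithmic corrections. Write $\langle x\rangle=3+|x|$, and let $\preceq$ be the lexicographic order.

\begin{cor}\label{cor:log}
Let $\nu_1\ne0$, and let $\nu_2$ have density $f(r)\asymp r^{-d-\beta}$ with $\beta>0$. Let $a_1\asymp\langle x\rangle^p\log^{p'}\langle x\rangle$ and $a_2\asymp\langle x\rangle^q\log^{q'}\langle x\rangle$ with $q<\beta$.
\begin{enumerate}
\item[\rm(1)] $\E^{(1)}$ is recurrent if and only if $(p,p')\preceq(2-d,1)$.
\item[\rm(2)] $\E^{(2)}$ is recurrent if and only if $(q,q')\preceq((\beta\wedge2)-d,\mathbf 1_{\{\beta\ne2\}})$.
\item[\rm(3)] $\E$ is recurrent if and only if both conditions hold.
\end{enumerate}
\end{cor}

\begin{proof}
For large $r$ we have $N_1(r)\asymp r^{d+p-2}\log^{p'}r$. If $q>-d$, then $N_2(r)\asymp r^{d+q-(\beta\wedge2)}\log^{q'}r$, with an extra factor $\log r$ when $\beta=2$. Apply Theorems \ref{thm:small} and \ref{thm:full}(b). The case $q\le-d$ follows by comparison.
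\end{proof}

For $q<-d$, the form $\E^{(2)}$ is in fact recurrent for every $\nu$. Its jump measure is then finite, so Theorem \ref{thm:FOT}(1) applies by dominated convergence.

\begin{exam}[Two recurrent parts with a transient sum]
Let $\nu(\mathrm dz)=|z|^{-d-\alpha}\dd z$ and $0<4\varepsilon<\alpha\wedge d$. With $s(x)=2\sin\log\log\langle x\rangle$, put
$$a_1=\langle x\rangle^{2-d+\varepsilon(1+s(x))},\qquad a_2=\langle x\rangle^{\alpha-d+\varepsilon(1-s(x))}.$$
Then $N_1$ and $N_2$ are comparable to $r^{\varepsilon(1\pm2\sin\log\log r)}$ for large $r$. Each is bounded on a set of infinite $\mathrm dr/r$-measure, so $\E^{(1)}$ and $\E^{(2)}$ are recurrent. Since $N_1+N_2\gtrsim r^\varepsilon$, the form $\E$ is transient.
\end{exam}

\begin{exam}[Slowly varying tails]
Let $f(r)=r^{-d}\log^{-1-\tau}(2+r)$ and $a_2=\langle x\rangle^{-d}\log^\gamma\langle x\rangle$, with $\tau>0$ and $\gamma>-1$. For large $r$, $G/h\asymp1/\log r$ and $N_2\asymp\log^{\gamma+1-\tau}r$. By Theorem \ref{thm:big}, $\E^{(2)}$ is transient exactly when $\gamma>\tau-1$. So the exponent for $a_2$ in \cite[Example A.5(2)]{S21} is optimal.

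For $\tau-1<\gamma\le\tau$, the form is transient although $\int^\infty\mathrm dr/(rN_2(r))=\infty$. Hence neither $h\lesssim r^df$ nor $M\lesssim r^da_2$ can be dropped from Theorem \ref{thm:full}.
\end{exam}

\begin{exam}[Light tails]\label{ex:light}
Let $f(r)=r^{-d-\beta}$ with $\beta\ge2$. Let $a_2=\langle x\rangle^{2-d}\log^\gamma\langle x\rangle$, where $\gamma=1$ if $\beta=2$, and $\gamma=2$ if $\beta>2$. By Corollary \ref{cor:log}, $\E^{(2)}$ is transient.

Now put $r_n=16^{n+1}$, and change $a_2$ to $e^{-|x|}$ on the annuli $\{r_n/8\le|x|<r_n\}$. This changes $M$, $S$ and $N_2$ only by bounded factors. The first sum in \eqref{eq:up2} is now $\lesssim\sum_nc_n^2$, and
$$M(r_n)T(r_l/8)+r_n^dS(r_l/2)\lesssim8^{n-l}(n+1),\qquad n\le l .$$
Hence $\E^{(2)}(\sum_nc_n\phi_n)\lesssim\sum_n(n+1)c_n^2$, and the new form is recurrent by Lemma \ref{lem:rec}. Among power tails, therefore, $\beta<2$ is exactly the range in which Theorem \ref{thm:big} holds for all coefficients.
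\end{exam}

\section{Proof of transience in Theorem \ref{thm:line}}\label{sect:line}

Assume \eqref{eq:CF}. We shall use that $\sqrt\psi$ is subadditive, and that $\omega$ is concave and nondecreasing with $\omega(0)=0$.

\subsection{Reduction and a transport lemma}

Let $\bar\nu=\nu_2+\mathbf 1_{\{|z|<1\}}\mathrm dz$, with form $\bar\E$ and exponent $\bar\psi$. Since $1\wedge\psi\lesssim\bar\psi$, condition \eqref{eq:CF} holds for $\bar\nu$. Take $\kappa$ from Lemma \ref{lem:grad}, for any admissible $R$. That lemma, \eqref{eq:10} and Jensen's inequality give $\bar\E(\kappa*u)\lesssim\E(u)$. It therefore suffices to find a probability density $g$, positive on a half-line, such that
\begin{equation}\label{eq:aim}
(g,u)^2\lesssim\bar\E(u),\qquad u\in\Lip ,
\end{equation}
where $(\cdot,\cdot)$ is the inner product of $L^2(\R)$. Indeed, in Lemma \ref{lem:null} the non-zero periodic function $\kappa*u_\infty\ge0$ would then vanish on a half-line.

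We now drop the bars. Thus $\nu$ is finite and $\psi(\xi)\gtrsim1\wedge\xi^2$. Put
$$H(r)=\int(1\wedge z^2/r^2)\,\nu(\mathrm dz),\qquad\Gamma=\Gamma_1+\Gamma_2,\qquad F_u(s)=\int_s^\infty\Gamma(u)\dd x .$$
The next lemma moves a density to the right and spreads it out, using only the energy in a half-line.

\begin{lem}\label{lem:move}
Let $t$ be sufficiently large, and let $tH(r)=1/100$. For every probability density $g\in L^2$ on $[s,\infty)$, there is a probability density $\tilde g$ on $[s+r,\infty)$ such that, for all $u\in\Lip$,
$$\|\tilde g\|_2\le\frac15\|g\|_2+\Bigl(\int_{-1}^1e^{-2t\psi}\dd\xi\Bigr)^{1/2},\qquad(g-\tilde g,u)^2\lesssim t\|g\|_2^2F_u(s).$$
\end{lem}

\begin{proof}
Choose $z>0$ with law $2H(r)^{-1}(1\wedge z^2/r^2)\nu(\mathrm dz)$. Put $k=\lceil2r/z\rceil$ and $g^*(x)=\mathbb E[g(x-kz)]$. Then $g^*$ is carried by $[s+2r,\infty)$, and $\|g^*\|_2\le\|g\|_2$. Since $k(1\wedge z/r)\le3$,
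$$(g-g^*,u)^2\le\|g\|_2^2\,\mathbb E\Bigl[k^2\int_s^\infty(u(x+z)-u(x))^2\dd x\Bigr]\le\frac{18}{H(r)}\|g\|_2^2F_u(s).$$

Let $D=[s+r,\infty)$. Let $Y$ be the compound Poisson process with L\'evy measure $\nu$, and let $P_t$ be its semigroup. Suppressing the jumps that leave $D$ gives a conservative process whose generator
$$Lu(x)=\int\mathbf 1_D(x+z)(u(x+z)-u(x))\,\nu(\mathrm dz)$$
is bounded and symmetric on $L^2(D)$. Thus $\tilde g=e^{tL}g^*$ is a probability density on $D$. The spectral theorem and the inequality $(1-e^{-y})^2\le y$ give
$$(g^*-\tilde g,u)^2\le\|g\|_2^2\,t\,(-Lu,u)_{L^2(D)}\le t\|g\|_2^2F_u(s).$$
This proves the second estimate.

Write $e^{tL}=P_t^D+Q$, where $P_t^D$ is the semigroup of $Y$ killed on leaving $D$. Then $Q$ is a nonnegative symmetric kernel, and $Q1(x)$ is the probability that $Y$, started at $x$, leaves $D$ by time $t$. Separate the jumps of size at least $r$, and apply Kolmogorov's maximal inequality to the others. This gives $Q1\le tH(r)=1/100$ on $[s+2r,\infty)$. Hence
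$$\|Qg^*\|_2^2\le\int_DQ\bigl((g^*)^2\bigr)\dd x=\int_D(g^*)^2\,Q1\dd x\le\frac{\|g\|_2^2}{100}.$$
By Plancherel's theorem, for some $c>0$,
$$\|P_t^Dg^*\|_2^2\le\|P_tg^*\|_2^2\le\int_{-1}^1e^{-2t\psi}\dd\xi+e^{-ct}\|g\|_2^2 .$$
The first estimate follows once $e^{-ct}\le1/100$.
\end{proof}

\subsection{Proof of \eqref{eq:aim}}

Fix a large $n_0$. All indices below are at least $n_0$. Let $t_n=4^n$ and $t_nH(r_n)=1/100$, so that $r_{n+1}\ge2r_n$. Define constants and probability measures by
$$W_n=\frac{r_n^q}{t_n}+\int_{z\ge r_n}z^q\,\nu(\mathrm dz),\qquad
\rho_n(\mathrm dz)=\frac1{W_n}\Bigl(\frac{r_n^q}{t_n}\delta_0(\mathrm dz)+z^q\mathbf 1_{\{z\ge r_n\}}\nu(\mathrm dz)\Bigr).$$
Start from a bounded positive probability density $g_{n_0}$ on $[r_{n_0},\infty)$. Given $g_n$ on $[r_n,\infty)$, apply Lemma \ref{lem:move} with $s=r_n$ and $t=t_{n+1}$, and set $g_{n+1}=\tilde g_n*\rho_n$. This density is carried by $[r_{n+1},\infty)$. Write $\gamma_n=\|g_n\|_2$.

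\begin{lem}\label{lem:sum}
We have $\sum_{n\le l}\gamma_n\gamma_l/W_n<\infty$.
\end{lem}

\begin{proof}
Put $\omega_n=\omega(4^{-n})$. Splitting its defining integral at $\eta=1/r_n$ gives
$$\omega_n\lesssim\frac{r_n^q}{t_n}+r_n^{q-2}\int_{|z|<r_n}z^2\,\nu(\mathrm dz)+\int_{|z|\ge r_n}|z|^q\,\nu(\mathrm dz)\lesssim W_n .$$

Let $E_n=\{|\xi|\le1:\psi(\xi)\le4^{-n}\}$ and $m_n=|E_n|>0$. We use a level set argument in the spirit of Hal\'asz \cite{H77}. Choose $\eta\in(0,1]$ with $\sqrt{\psi(\eta)}=3\cdot2^{-n-2}$. By subadditivity,
$$(E_{n+2}\cap[-1,0])+\eta\subset E_n\setminus E_{n+2}.$$
Therefore $m_{n+2}\le\frac23m_n$, and
\begin{equation}\label{eq:m}
\sum_n\frac{m_n}{\omega_n}\le3\sum_n\frac{m_n-m_{n+2}}{\omega_n}\le6\int_{-1}^1\frac{\mathrm d\xi}{\omega(\psi(\xi))}<\infty .
\end{equation}

Put $b_n=\sum_{j\le n}4^{j-n}\sqrt{m_j}$. Decomposing $[-1,1]$ along the sets $E_j$ gives
$$\int_{-1}^1e^{-2t_n\psi}\dd\xi\lesssim\sum_{j\le n}m_j\exp(-4^{n-j-1})\lesssim b_n^2 .$$
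By Lemma \ref{lem:move}, $\gamma_{n+1}\le\gamma_n/5+Cb_{n+1}$. Since $b_n\le4b_{n+1}$, induction gives $\gamma_n\lesssim b_n$. The geometric decay of $m_j$ also gives
$$\sum_{l\ge n}b_l\lesssim b_n+\sum_{j>n}\sqrt{m_j}\lesssim b_n .$$
The sum in the lemma is thus $\lesssim\sum_nb_n^2/\omega_n$. By concavity, $\omega_j\le4^{n-j}\omega_n$ for $j\le n$. Hence
$$\frac{b_n}{\sqrt{\omega_n}}\le\sum_{j\le n}2^{j-n}\sqrt{m_j/\omega_j},$$
which is square summable by \eqref{eq:m} and Young's inequality.
\end{proof}

Let $u\in\Lip$. Since $(g_n,u)=0$ for large $n$, we have $|(g_{n_0},u)|\le\sum_n(|I_n|+|J_n|)$, where
$$I_n=(g_n-g_n*\rho_n,u),\qquad J_n=\int(g_n-\tilde g_n,u(\cdot+z))\,\rho_n(\mathrm dz).$$
For the first terms,
$$\sum_n|I_n|\le\iint_{z>0}|u(x+z)-u(x)|\sum_n\frac{g_n(x)\mathbf 1_{\{z\ge r_n\}}}{W_n}\,z^q\,\nu(\mathrm dz)\dd x .$$
We have $z^q\lesssim a(x)+a(x+z)$ and $\int_{z\ge r_l}z^q\nu(\mathrm dz)\le W_l$. The Cauchy--Schwarz inequality and Lemma \ref{lem:sum} therefore give
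$$\Bigl(\sum_n|I_n|\Bigr)^2\lesssim\E(u)\sum_{n\le l}\frac{\gamma_n\gamma_l}{W_n}\lesssim\E(u).$$

For the second terms, Lemma \ref{lem:move} applied to $u(\cdot+z)$ yields
$$J_n^2\lesssim t_n\gamma_n^2\int F_u(r_n+z)\,\rho_n(\mathrm dz)\le\frac{\gamma_n^2}{W_n}X_n,$$
where $X_n=r_n^qF_u(r_n)+t_n\int_{z\ge r_n}z^qF_u(z)\,\nu(\mathrm dz)$. Note that $\sum_{n:r_n\le z}t_n\lesssim1/H(z)$. Also, $\int_{[R,2R]}\nu(\mathrm dz)/H(z)\le H(R)/H(2R)\le4$ for every $R>0$. By Fubini's theorem,
$$\sum_nX_n\lesssim\int_0^\infty\Gamma(u)(x)\Bigl(x^q+\int_{(0,x]}\frac{z^q\,\nu(\mathrm dz)}{H(z)}\Bigr)\dd x\lesssim\int_0^\infty x^q\,\Gamma(u)(x)\dd x\lesssim\E(u).$$
Hence $(\sum_n|J_n|)^2\lesssim\E(u)\sum_n\gamma_n^2/W_n\lesssim\E(u)$. This proves \eqref{eq:aim} with $g=g_{n_0}$. \qed

\appendix
\section{Recurrence}

\subsection{Superposition of cut-off functions}

Let $r_0\ge8$ and $r_{n+1}\ge2r_n$. Put $A_n=\{r_n/8\le|x|<r_n\}$ and $\phi_n(x)=1\wedge(2-4|x|/r_n)_+$. In this subsection, $u=\sum_nc_n\phi_n$ is a finite sum with $c_n\ge0$.

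\begin{lem}\label{lem:rec}
Let $\Q$ be $\E$ or $\E^{(2)}$. If $\Q(u)\lesssim\sum_nK_nc_n^2$ for all such $u$, where $K_n>0$ and $\sum_n1/K_n=\infty$, then $\Q$ is recurrent.
\end{lem}

\begin{proof}
Given $k$, choose $l$ with $\Sigma=\sum_{n=k}^l1/K_n\ge k$. Take $c_n=1/(\Sigma K_n)$ for $k\le n\le l$, and $c_n=0$ otherwise. Then $u=1$ on $B(r_k/4)$ and $\Q(u)\lesssim1/k$. Apply Theorem \ref{thm:FOT}(1).
\end{proof}

\begin{prop}\label{prop:upper}
Under Assumption \ref{as:D} or Assumption \ref{as:R},
\begin{align}
\E^{(1)}(u)&\lesssim c_*\sum_nc_n^2r_n^{-2}\int_{A_n}a_1\dd x,\label{eq:up1}\\
\E^{(2)}(u)&\lesssim\sum_nc_n^2h(r_n)\int_{A_n}a_2\dd x+\sum_{n\le l}c_nc_l\Bigl(M(r_n)T(\tfrac{r_l}8)+r_n^dS(\tfrac{r_l}2)\Bigr).\label{eq:up2}
\end{align}
Suppose in addition that, for some $\theta\in(0,1)$,
\begin{equation}\label{eq:geo}
M(r_n)/h(r_n)\lesssim\theta^{l-n}M(r_l)/h(r_l),\qquad n\le l .
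\end{equation}
Then $\E^{(2)}(u)\lesssim\sum_nN_2(r_n)c_n^2$.
\end{prop}

\begin{proof}
Fix $x$ and put $\Delta_n=|\phi_n(x+z)-\phi_n(x)|$. We divide the indices into three groups. For each group we integrate $(\sum c_n\Delta_n)^2$ against $a_i(x)\nu_i(\mathrm dz)\dd x$.

At most three indices satisfy $x\in A_n$, and for them $\Delta_n\le1\wedge(4|z|/r_n)$. They give the first sum in \eqref{eq:up2}. No other index contributes when $|z|<1$, which proves \eqref{eq:up1}.

If $|x|<r_n/8$, then $\Delta_n\le\mathbf 1_{\{|z|\ge r_n/8\}}$. A pair $n\le l$ in this group contributes at most $c_nc_lM(r_n)T(r_l/8)$.

If $|x|\ge r_n$, then $\Delta_n\le\mathbf 1_{\{|x+z|<r_n/2\}}$. A pair $n\le l$ in this group contributes at most
$$c_nc_l\iint\mathbf 1_{\{|x|\ge r_l,\ |x+z|<r_n/2\}}\,a_2(x)\,\nu_2(\mathrm dz)\dd x .$$
On this set $|x|/2\le|z|\le3|x|/2$. Under Assumption \ref{as:D}, use $f(|z|)\asymp f(|x|)$ and integrate first in $z$. Under Assumption \ref{as:R}, use $a_2(x)\asymp a_2(z)$ and integrate first in $x$. In both cases the integral is $\lesssim r_n^dS(r_l/2)$. This proves \eqref{eq:up2}.

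We have $T(r_l/8)\le64h(r_l)$, and $S$ is nonincreasing. By \eqref{eq:geo} and \eqref{eq:S}, the bracket in \eqref{eq:up2} is therefore
$$\lesssim\bigl(\theta^{(l-n)/2}+2^{-d(l-n)/2}\bigr)\sqrt{N_2(r_n)N_2(r_l)} .$$
The last assertion follows from Young's inequality.
\end{proof}

\subsection{Recurrence in Theorem \ref{thm:line}}\label{sub:recline}

Here $\nu$ is the original measure, and \eqref{eq:CF} fails. Take a compact interval $I$, centered at $0$, on which $\psi$ vanishes only at $0$. Take an even smooth function $\chi$ supported in $I$, with $0\le\chi\le1$ and $\chi=1$ near $0$. For $0<\varepsilon<1$ put
$$\Omega(\xi)=\omega(\psi(\xi)+\varepsilon),\qquad u_\varepsilon(x)=\int e^{ix\xi}\frac{\chi(\xi)}{\Omega(\xi)}\dd\xi .$$
As $\varepsilon\to0$, we have $u_\varepsilon(0)\to\infty$, while $\chi/\Omega$ stays bounded outside each neighborhood of $0$. Hence $u_\varepsilon/u_\varepsilon(0)\to1$ pointwise.

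We check that $u_\varepsilon$ is in the domain of $\E$. On $I$, the function $1/\Omega$ is a Lipschitz function of $\sqrt\psi$. Also $|\sqrt{\psi(\xi)}-\sqrt{\psi(\xi')}|^2\le\psi(\xi-\xi')$, and $\psi(\eta)|\eta|^{-1-q}$ is locally integrable. So $\chi/\Omega$ and $\xi\chi/\Omega$ lie in the Sobolev space $H^{q/2}(\R)$, that is,
$$\int a\,\bigl(u_\varepsilon^2+(u_\varepsilon')^2\bigr)\dd x<\infty .$$
By \eqref{eq:10} and the moment condition, $\E(u)+\|u\|_2^2\lesssim\int a(u^2+(u')^2)\dd x$. Since $C_0^\infty(\R)$ is dense for the latter norm, the claim follows.

Let $\|\cdot\|$ be the norm of $L^2(\nu)$, and let $e_\xi(z)=e^{i\xi z}-1$. Then $\|e_\xi-e_{\xi'}\|^2=2\psi(\xi-\xi')$. Put $\Phi(\xi)=e_\xi/\Omega(\xi)$. Plancherel's theorem and the formula $|x|^q=c\int|e^{ix\eta}-1|^2|\eta|^{-1-q}\dd\eta$ give
\begin{equation}\label{eq:pl}
\E(u_\varepsilon)\asymp\int\|\chi\Phi\|^2\dd\xi+\iint\frac{\|(\chi\Phi)(\xi)-(\chi\Phi)(\xi')\|^2}{|\xi-\xi'|^{1+q}}\dd\xi\dd\xi' .
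\end{equation}
With $\eta=\xi-\xi'$, we claim that
\begin{equation}\label{eq:Phi}
\|\Phi(\xi)-\Phi(\xi')\|^2\lesssim\frac{\psi(\xi)\wedge\psi(\eta)}{\Omega(\xi)^2}+\frac{\psi(\xi')\wedge\psi(\eta)}{\Omega(\xi')^2}.
\end{equation}
We may assume that $\psi(\xi)\le\psi(\xi')$. If $\psi(\eta)\ge\psi(\xi')/4$, the triangle inequality suffices. Otherwise, subadditivity gives $\psi(\eta)\le\psi(\xi)$, and the concavity of $\omega$ gives
$$0\le1-\frac{\Omega(\xi)}{\Omega(\xi')}\le1-\frac{\psi(\xi)}{\psi(\xi')}\le2\sqrt{\frac{\psi(\eta)}{\psi(\xi')}} .$$
Consequently,
$$\|\Phi(\xi)-\Phi(\xi')\|\le\frac{\|e_\xi-e_{\xi'}\|}{\Omega(\xi')}+\frac{\|e_\xi\|}{\Omega(\xi)}\Bigl(1-\frac{\Omega(\xi)}{\Omega(\xi')}\Bigr)\lesssim\frac{\sqrt{\psi(\eta)}}{\Omega(\xi)},$$
which proves \eqref{eq:Phi}.

By symmetry, it suffices to estimate the double integral in \eqref{eq:pl} over $\chi(\xi)\ge\chi(\xi')$. There the norm in the numerator is at most
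$$(\chi(\xi)-\chi(\xi'))\|\Phi(\xi)\|+\chi(\xi')\|\Phi(\xi)-\Phi(\xi')\| .$$
By concavity, $\psi\lesssim\omega(\psi)$ on $I$. Using \eqref{eq:Phi} and the definition of $\omega$, we obtain, uniformly in $\varepsilon$,
$$\E(u_\varepsilon)\lesssim\int_I\frac{\psi+\omega(\psi)}{\Omega^2}\dd\xi\lesssim\int_I\frac{\mathrm d\xi}{\Omega}\lesssim u_\varepsilon(0)+1 .$$
Thus $\E(u_\varepsilon/u_\varepsilon(0))\to0$, and $\E$ is recurrent by Theorem \ref{thm:FOT}(1). \qed

\end{document}
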